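\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\PP{\mathbf{P}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\ee{\mathrm{e}}

\begin{document}

\title{Environment reconstruction for recurrent random walk in a random environment from a noisy binary signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study Sinai's walk when its position is hidden. Each site carries one of two colours, and at each step the observer receives a noisy reading of the colour under the walker. From this single binary sequence we recover almost surely the noise levels, the colours and all the transition probabilities, up to an isometry of $\Z$. The estimators use no knowledge of the law of the environment or of the noise. As a consequence, an environment with a purely atomic law can be reconstructed from the transition probabilities seen by the walker, a case left open in the works of Gantert and Nagel and of Jalowy and L\"owe. This remains true under reading errors of unknown law and of any unknown rate smaller than one.
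\end{abstract}

\section{Introduction}

Random walks in random environment (RWRE) go back to \cite{Che} and \cite{Tem}. Their statistical study is more recent, and most of it assumes that the path of the walk is observed. Here the position is never seen, and we ask whether the medium itself can be recovered from a weak local measurement made by the walker.

Let $(\w_x,c_x)_{x\in\Z}$ be independent and identically distributed (i.i.d.) pairs with values in $(0,1)\times\{0,1\}$, and write $\P$ for their law. We call $\w$ the \emph{environment} and $c_x$ the \emph{colour} of $x$. The colour may depend on $\w_x$ in any way. Given $(\w,c)$, let $X=(X_t)_{t\ge0}$ be the Markov chain on $\Z$ which jumps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. Given $(\w,c,X)$, let $Y=(Y_t)_{t\ge0}$ be independent Bernoulli variables, where $Y_t$ has parameter $q_0$ if $X_t$ has colour $0$ and $q_1$ if it has colour $1$.

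We denote by $P^x_\w$ the \emph{quenched} law of $(X,Y)$ given $(\w,c)$ when $X_0=x$, and by $E^x_\w$ its expectation. The \emph{annealed} law is $\PP=\int P^0_\w\,\mathrm d\P$. Put $\rho_x=(1-\w_x)/\w_x$. We work in the case $\E\log\rho_0=0$, where the walk is recurrent \citep{Sol}.

When $X$ is observed, the law of $\w_0$ can be estimated by the method of moments \citep{AE}, by maximum likelihood \citep{CFLL}, or nonparametrically \citep{DL}. The hidden problem was introduced by \cite{GN}, who observe only the sequence $(\w_{X_t})_{t\ge0}$. They recover the law of $\w_0$. If the walk is recurrent and this law has a non-atomic part, they also recover $\w$ up to translation, since a non-atomic value labels a unique site.

\cite{JL} consider the uniformly elliptic recurrent case in which each reading is replaced, with probability $p$, by an independent error. They assume that the atoms of the error law differ from those of $\w_0$. For a purely atomic environment they recover its law when $p<\eps_0/(1+\eps_0)$, where $\eps_0$ is the ellipticity constant. They too reconstruct $\w$ only when there is a non-atomic part.

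Thus the reconstruction of a purely atomic environment was, to our knowledge, open even for two atoms and no errors. We solve this problem, and we remove the conditions on the errors. In fact the values $\w_{X_t}$ are not needed: the bits $Y_t$ suffice, even when the colours are independent of $\w$.

The question is a relative of scenery reconstruction, in which the law of the walk is homogeneous and known; see \cite{BK} and the survey of \cite{HS}. \cite{Mat05} reconstructs two-colour sceneries on $\Z$, and \cite{MR} allow a small rate of errors. In our setting the transition probabilities are themselves unknown.

Our starting point is the idea of \cite{CFLL}. Because of the localization discovered by \cite{Sin}, and described further by \cite{Gol} and \cite{GPS}, the walk spends $n$ steps on about $\log^2n$ sites. \cite{CFLL} use this to split the log-likelihood into two scales. The main term is a functional of the occupation profile, and it identifies the support of the law. The weights are found afterwards by counting distinct sites, the sites visited a power of $n$ times being known almost exactly.

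We follow the same plan with the position hidden. Every short-range statistic of $Y$ equals a linear functional of the occupation profile, up to an error $n^{0.55}$ (Lemma~\ref{lemm:expansion}). At suitable times the sites near the origin contribute much more than this error, even through very unlikely words. The unknown profile then cancels in ratios. This gives in turn the noise levels, the colours and the transition probabilities. The law comes last, by averaging over sites.

Two other tools are borrowed. The lift of a binary word to a path on $\Z$, and the comparison of crossings through their straight pieces, are due to \cite{Mat99,Mat05}; the lift is also used by \cite{GN}. The determination of a birth and death chain by return probabilities and continued fractions is classical \citep{KM}.

Section~\ref{sect:esti} defines the estimators and states the results. Section~\ref{sect:colours} treats the noise levels and the colours. Section~\ref{sect:env} treats the environment and proves the intermediate lemmas. Section~\ref{sect:ex} gives examples, among them the model of \cite{JL}.

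\section{Statistical problem, estimators and results}\label{sect:esti}

The observer is given $Y$ and nothing else. The law of $(\w_0,c_0)$ and the pair $(q_0,q_1)$ are unknown, and satisfy the following two assumptions throughout.

\begin{assu}[Sinai's regime]\label{as:rec}
There is $\eps_0\in(0,1/2)$ such that $\eps_0\le\w_0\le1-\eps_0$ a.s. Moreover $\E\log\rho_0=0$ and $\E(\log\rho_0)^2>0$.
\end{assu}

\begin{assu}[Informative signal]\label{as:sig}
We have $\kappa:=\min\{\P(c_0=0),\P(c_0=1)\}>0$ and $0\le q_0<q_1\le1$.
\end{assu}

For an isometry $g$ of $\Z$, put $c^g_x=c_{g(x)}$. Put $\w^g_x=\w_{g(x)}$ if $g$ is a translation, and $\w^g_x=1-\w_{g(x)}$ if $g$ is a reflection. Then $g^{-1}(X)$ is a walk in the environment $\w^g$, and it sees in $c^g$ the colours that $X$ sees in $c$. As in scenery reconstruction, the aim is to find $(\w^g,c^g)$ for some $g$.

For each $n$ we set
\[
m=\lfloor(\log n)^{1/3}\rfloor,\qquad N=\lceil(\log n)^3\rceil,\qquad
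\xi(n,x)=\sum_{t=0}^{n-1}\1\{X_t=x\}.
\]
We shall often use that $C^{m^2}N^C=n^{o(1)}$ for every constant $C$. For $f:\{0,1\}^{k+1}\to\R$, define
\[
S_n(f)=\sum_{t=0}^{n-1}f(Y_t,\dots,Y_{t+k}),\qquad
\Lambda_n(f)=\sum_{x\in\Z}\xi(n,x)\,E^x_\w f(Y_0,\dots,Y_k).
\]
The first quantity is observable. The second one is a functional of the occupation profile.

\begin{lemm}\label{lemm:expansion}
Almost surely, for all large $n$, we have $\xi(n,x)=0$ for $|x|>N$, and
\begin{align}
|S_n(f)-\Lambda_n(f)|&\le n^{0.55}\|f\|_\infty
&&\text{for all $k\le m$ and $f:\{0,1\}^{k+1}\to\R$,}\label{eq:exp}\\
\big|\xi(n,x)\w_x-\xi(n,x+1)(1-\w_{x+1})\big|&\le n^{0.55}
&&\text{for all $x\in\Z$.}\label{eq:balance}
\end{align}
\end{lemm}

We first estimate the noise levels. For $k\ge1$ and $v:\{0,1\}^k\to\R$, let
\[
v^{(0)}(y_0,\dots,y_{2k})=v(y_{k-1},\dots,y_0)\,v(y_{k+1},\dots,y_{2k}),
\qquad v^{(1)}=y_k\,v^{(0)}.
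\]

\begin{defi}\label{defi:q}
Let $\mathcal V_n$ be the set of all such $v$ with $2k\le m$, $\|v\|_\infty\le n^{0.01}$ and $S_n(v^{(0)})\ge n^{0.7}$. Set
\[
\widehat q_0=\liminf_{n\to\infty}\ \inf_{v\in\mathcal V_n}\frac{S_n(v^{(1)})}{S_n(v^{(0)})},
\qquad
\widehat q_1=\limsup_{n\to\infty}\ \sup_{v\in\mathcal V_n}\frac{S_n(v^{(1)})}{S_n(v^{(0)})}.
\]
\end{defi}

Note that $\mathcal V_n$ contains $v\equiv1$ when $n$ is large.

We turn to the colours. A \emph{word} with $k$ steps is a sequence $u=(u_0,\dots,u_k)$ of letters in $\{0,1\}$, and $\bar u$ is its reversal. We write $c[a,b]=(c_a,\dots,c_b)$. A \emph{path} is a finite nearest neighbour sequence $\gamma=(\gamma_0,\dots,\gamma_k)$. It \emph{reads} $u$ if $c_{\gamma_i}=u_i$ for all $i$. Reading in another colouring, or inside a finite word, is defined in the same way. In \eqref{eq:hu}--\eqref{eq:W} and \eqref{eq:uis} we also allow a letter $*$, which matches both colours.

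Define
\begin{equation}\label{eq:hu}
h_0(y)=\frac{\widehat q_1-y}{\widehat q_1-\widehat q_0},\qquad
h_1=1-h_0,\qquad h_*=1,\qquad
h_u(y_0,\dots,y_k)=\prod_{i=0}^kh_{u_i}(y_i),
\end{equation}
and
\begin{equation}\label{eq:W}
W_n(u)=S_n(h_u),\qquad
\lambda_n(u)=\sum_{x\in\Z}\xi(n,x)\,P^x_\w\big((X_0,\dots,X_k)\text{ reads }u\big).
\end{equation}
Thus $W_n(u)$ is a count of the word $u$, corrected for the noise.

\begin{defi}\label{defi:c}
A word $u$ with at most $m$ steps is \emph{certified at time $n$} if $W_n(u)\ge n^{0.7}$, and if $W_n(u')<n^{0.6}$ for every strictly shorter word $u'$ inside which $u$ can be read.

Let $\mathcal C_r$ be the set of words of $2r+1$ letters which occur, as consecutive letters, in a word certified at some time $n$ with $r^{20}\le\log n\le r^{21}$. Let
\[
\Gamma_k=\big\{\zeta\in\{0,1\}^\Z:\ \zeta[-r,r]\in\mathcal C_r\text{ for all }r\ge k\big\}.
\]
The estimator $\widehat c$ is the lexicographically smallest element of the first nonempty $\Gamma_k$, for a fixed enumeration of $\Z$.
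\end{defi}

Finally we estimate the environment. For a word $u$ with $k$ steps, a site $y$, an integer $i\ge1$ and $s=\pm1$, let
\begin{equation}\label{eq:uis}
u^0=(u_0,\dots,u_{k-1},u_k,u_{k-1},\dots,u_0),\qquad
u^{i,s}=(u,\ \widehat c_{y+s},\ \underbrace{*,\dots,*}_{2i-2},\ \bar u).
\end{equation}
We call $(u,y)$ an \emph{anchor at time $n$} if the following hold:
\begin{itemize}
\item $k\le m/8$, $|y|\le m/8$ and $\widehat c_{y-1}\ne\widehat c_{y+1}$;
\item every path contained in $[-3N,3N]$ which reads $u$ in $\widehat c$ ends at $y$;
\item $W_n(u^0)\ge n^{0.7}$.
\end{itemize}

In any environment, give the edge $\{x,x+1\}$ the weight $e_x=\w_x(1-\w_{x+1})$. Write $e_{i,s}$ for the weight of the edge joining $y+s(i-1)$ to $y+si$. The probability of a closed path is the product of the weights of its edges, each raised to half its number of crossings. Among closed paths from $y$ with $2i$ steps and first step $s$, only one reaches distance $i$. Hence
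\begin{equation}\label{eq:loops}
\pi_{i,s}:=P^y_\w(X_1=y+s,\ X_{2i}=y)=e_{1,s}\cdots e_{i,s}+Q_{i,s},
\end{equation}
where $Q_{i,s}$ is a universal sum of at most $4^i$ monomials of degree $i$ in the variables $e_{j,\pm1}$, $j<i$.

\begin{defi}\label{defi:w}
If there is an anchor at time $n$, take the first one, $(u,y)$, in a fixed ordering. For $i\le m/4$ put $\widehat\pi_{i,s}=W_n(u^{i,s})/W_n(u^0)$. Solve \eqref{eq:loops} for $e_{i,s}$ recursively in $i$, with $\widehat\pi$ in place of $\pi$, projecting each value on $[0,1]$. This gives estimates $\widehat e_x(n)$ for the edges within distance $m/4$ of $y$.

Let $\widehat e_x$ be the upper limit of $\widehat e_x(n)$ along the times $n$ which have an anchor. Set
\begin{equation}\label{eq:cf}
\widehat\w_x=\limsup_{k\to\infty}t_{x,k},\qquad\text{where}\quad t_{x,0}=0,\quad
t_{x,k}=\frac{\widehat e_x}{1-t_{x+1,k-1}}.
\end{equation}
\end{defi}

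Whenever one of these objects is undefined, we give it a fixed arbitrary value. The sets $\Gamma_k$ are compact, and all other choices are finite. So $\widehat q_0,\widehat q_1,\widehat c,\widehat\w$ are Borel functions of $Y$, and these functions do not depend on the unknown parameters.

\begin{theo}\label{theo:q}
Under Assumptions~\ref{as:rec} and~\ref{as:sig}, $(\widehat q_0,\widehat q_1)=(q_0,q_1)$ $\PP$-a.s.
\end{theo}

\begin{theo}\label{theo:c}
Under Assumptions~\ref{as:rec} and~\ref{as:sig}, there is $\PP$-a.s. an isometry $g$ of $\Z$ such that $\widehat c=c^g$.
\end{theo}

\begin{theo}\label{theo:w}
Under Assumptions~\ref{as:rec} and~\ref{as:sig}, $\widehat\w=\w^g$ $\PP$-a.s., with the same isometry $g$.
\end{theo}

The answer to the problem described in the introduction follows. It is proved in Section~\ref{sect:ex1}.

\begin{coro}\label{coro:JL}
Let $\w$ be i.i.d. and satisfy Assumption~\ref{as:rec}. Let $p\in[0,1)$ and let $\nu$ be any probability on $(0,1)$. Independently for each $t$, let $\chi_t=\w_{X_t}$ with probability $1-p$, and let $\chi_t$ be an independent sample from $\nu$ otherwise. There is a Borel function of $(\chi_t)_{t\ge0}$ which is almost surely a translate of $\w$. It does not depend on $p$, on $\nu$ or on the law of $\w_0$. In particular, $(\chi_t)_{t\ge0}$ determines this law.
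\end{coro}

\textbf{Concluding remarks.}
If $q_0=q_1$, or if all sites have the same colour, then $Y$ is i.i.d. and says nothing about $\w$. A transient walk leaves a half-line unvisited. So neither Assumption~\ref{as:sig} nor recurrence can be dropped.

We do use uniform ellipticity, and the fact that the parameter of $Y_t$ takes only two values. We do not treat higher dimensions, nor the diffusive conductance model also studied by \cite{JL}. The numerical exponents are chosen for convenience, and we make no claim about efficiency at finite $n$.

\section{Proof of consistency for the noise levels and the colours}\label{sect:colours}

We first prove Lemma~\ref{lemm:expansion} and state two properties of the medium near the origin. Once these hold, the proofs of the three theorems are deterministic, except for one Borel--Cantelli argument in Section~\ref{sect:proofc}.

\subsection{Proof of Lemma~\ref{lemm:expansion}}

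Under Assumption~\ref{as:rec}, \cite{HuShi} prove that
\[
\limsup_{n\to\infty}\frac{\max_{t\le n}|X_t|}{(\log n)^2\log\log\log n}<\infty\qquad\PP\text{-a.s.}
\]
This gives the first assertion.

Fix $(\w,c)$, and let $\mathcal F_t=\sigma(X_0,\dots,X_t,Y_0,\dots,Y_{t-1})$. Let $f$ be the indicator of one point of $\{0,1\}^{k+1}$. The variable
\[
f(Y_t,\dots,Y_{t+k})-E^{X_t}_\w f(Y_0,\dots,Y_k)
\]
is bounded by $1$, is $\mathcal F_{t+k+1}$-measurable, and is centred given $\mathcal F_t$. Splitting the values of $t$ modulo $k+1$ writes $S_n(f)-\Lambda_n(f)$ as a sum of $k+1$ martingales. By Azuma's inequality, each of them exceeds $n^{0.52}$ in absolute value with probability at most $2\exp(-n^{0.04}/2)$.

There are $n^{o(1)}$ such martingales for $k\le m$. By the Borel--Cantelli lemma, they are all bounded by $n^{0.52}$ for large $n$. By linearity, any $f$ then has an error at most $(k+1)2^{k+1}n^{0.52}\|f\|_\infty$, which gives \eqref{eq:exp}.

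In the same way, for large $n$ and all $|x|\le n$, the number of jumps from $x$ to $x+1$ up to time $n$ is within $n^{0.52}$ of $\xi(n,x)\w_x$. The number of jumps from $x+1$ to $x$ is within $n^{0.52}$ of $\xi(n,x+1)(1-\w_{x+1})$. These two numbers differ by at most one, which gives \eqref{eq:balance}. \hfill$\Box$

\subsection{Good times and rigid intervals}

By \eqref{eq:balance}, $\xi(n,x\pm1)\ge\eps_0\xi(n,x)-n^{0.55}$. Iterating, for large $n$,
\begin{equation}\label{eq:harnack}
\xi(n,x')\ge\eps_0^m\,\xi(n,x)-2n^{0.55}\qquad\text{whenever }|x-x'|\le m.
\end{equation}
We say that $n$ is \emph{good} if $\xi(n,0)\ge n^{0.8}$. At a large good time, \eqref{eq:harnack} gives
\begin{equation}\label{eq:heavy}
\eps_0^{m}\,\xi(n,x)\ge n^{0.79}\qquad\text{for all }|x|\le m.
\end{equation}
The next two propositions are proved in Section~\ref{sect:lemmas}.

\begin{prop}\label{prop:good}
Almost surely, for all large $r$, there is a good time $n$ with $r^{20}\le\log n\le r^{21}$.
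\end{prop}

\begin{prop}\label{prop:rigid}
Almost surely, for all large $n$, there are integers $a<0<b$ such that:
\begin{enumerate}
\item[(i)] $\min(-a,b)\ge(\log n)^{1/20}$ and $b-a\le(\log n)^{3/10}$;
\item[(ii)] $(a,a+1,\dots,b)$ is the only path contained in $[-4N,4N]$ which reads $c[a,b]$;
\item[(iii)] $c_{a-1}=c_{a+1}=1$ and $c[b-3,b+2]=(1,1,0,0,0,0)$.
\end{enumerate}
\end{prop}

Note that $b-a=o(m)$. From now on we work on the almost sure event where Lemma~\ref{lemm:expansion} and both propositions hold, and $n$ is large.

\subsection{Proof of Theorem~\ref{theo:q}}

For a path $\gamma$ with $k$ steps, let $P(\gamma)$ be the product of its transition probabilities, and let $\bar\gamma$ be its reversal. Applying \eqref{eq:balance} to each step in turn, we get
\begin{equation}\label{eq:reverse}
\big|\xi(n,\gamma_0)P(\gamma)-\xi(n,\gamma_k)P(\bar\gamma)\big|\le k\,n^{0.55}.
\end{equation}
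For $k\le m$, the left side vanishes except for at most $(4N+1)2^k$ paths.

Let $v:\{0,1\}^k\to\R$, with $2k\le m$ and $\|v\|_\infty\le n^{0.01}$. Put $G_v(x)=E^x_\w v(Y_1,\dots,Y_k)$. Let $v[\gamma]$ be the mean of $v(Y_{k-1},\dots,Y_0)$ given that $(X_0,\dots,X_k)=\gamma$. Write $q(x)=q_{c_x}$, with the convention $q(x)^0=1$. By the Markov property at time $k$, for $i=0,1$,
\[
\Lambda_n(v^{(i)})=\sum_\gamma\xi(n,\gamma_0)P(\gamma)\,v[\gamma]\,q(\gamma_k)^i\,G_v(\gamma_k).
\]
On the other hand, $\sum_{\gamma:\gamma_k=x}P(\bar\gamma)v[\gamma]=G_v(x)$. Hence \eqref{eq:exp} and \eqref{eq:reverse} give
\begin{equation}\label{eq:rayleigh}
\Big|S_n(v^{(i)})-\sum_x\xi(n,x)\,q(x)^i\,G_v(x)^2\Big|\le n^{0.56}\|v\|_\infty^2\le n^{0.58}.
\end{equation}
So, uniformly in $v\in\mathcal V_n$, the ratio $S_n(v^{(1)})/S_n(v^{(0)})$ is within $O(n^{-0.12})$ of the mean of $q(x)$ under the nonnegative weights $\xi(n,x)G_v(x)^2$. Therefore $\widehat q_0\ge q_0$ and $\widehat q_1\le q_1$.

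Now let $n$ be good, and let $u=c[a,b]$ be given by Proposition~\ref{prop:rigid}. Let $v$ be the function $h_{\bar u}$ of \eqref{eq:hu}, built with the true values $q_0,q_1$. It has $k=b-a+1$ arguments, and $\|v\|_\infty\le(q_1-q_0)^{-k}=n^{o(1)}$.

With these values, the conditional mean of $h_j(Y_t)$ given $(\w,c,X)$ is $\1\{c_{X_t}=j\}$. By conditional independence,
\[
G_v(x)=P^x_\w\big((X_1,\dots,X_k)\text{ reads }\bar u\big).
\]
If $|x|\le N$, property (ii) shows that this event forces $X_1=b$. So the weights $\xi(n,x)G_v(x)^2$ are carried by $\{b-1,b+1\}$, and both sites have colour $0$ by (iii).

Also $G_v(b-1)\ge\eps_0^k$, so the total weight is at least $n^{0.79}$ by \eqref{eq:heavy}. By \eqref{eq:rayleigh}, $v$ belongs to $\mathcal V_n$ and its ratio is $q_0+o(1)$. There are infinitely many good times, hence $\widehat q_0=q_0$.

The same argument with $u$ in place of $\bar u$ gives weights carried by $\{a-1,a+1\}$. These sites have colour $1$, hence $\widehat q_1=q_1$. \hfill$\Box$

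\medskip
It follows that $\Lambda_n(h_u)=\lambda_n(u)$. By \eqref{eq:exp}, for every word $u$ with at most $m$ steps, possibly containing the letter $*$,
\begin{equation}\label{eq:Wlambda}
|W_n(u)-\lambda_n(u)|\le n^{0.56}.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:c}}\label{sect:proofc}

\begin{lemm}\label{lemm:cert}
Let $n$ be large. If $u$ is certified at time $n$, then $u$ or $\bar u$ occurs as consecutive letters in $c[-2N,2N]$. If $n$ is good, the word $c[a,b]$ of Proposition~\ref{prop:rigid} is certified at time $n$.
\end{lemm}

\begin{proof}
Let $u$ be certified. By \eqref{eq:Wlambda}, $\lambda_n(u)\ge n^{0.7}/2$. At most $2N+1$ sites are visited, so $u$ is read by a path $\gamma$ with $\xi(n,\gamma_0)\ge n^{0.69}$. Let $[x,x']\subset[-2N,2N]$ be the range of $\gamma$, and let $u'=c[x,x']$. By \eqref{eq:harnack},
\[
\lambda_n(u')\ge\eps_0^m\,\xi(n,x)\ge n^{0.68},
\]
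so $W_n(u')\ge n^{0.6}$. Since $u$ can be read inside $u'$, the word $u'$ is not shorter than $u$. Thus $\gamma$ is monotone, and $u'$ is $u$ or $\bar u$.

Now let $n$ be good and $u=c[a,b]$. By \eqref{eq:heavy} and \eqref{eq:Wlambda}, $W_n(u)\ge n^{0.7}$. Suppose that $u$ can be read inside a shorter word $u'$ with $W_n(u')\ge n^{0.6}$. Then $\lambda_n(u')>0$, so a path contained in $[-2N,2N]$ reads $u'$. Composing the two paths, we read $u$ in $c$ along a path in $[-2N,2N]$ which visits fewer than $b-a+1$ sites. This contradicts (ii).
\end{proof}

By Proposition~\ref{prop:good}, property (i) and Lemma~\ref{lemm:cert}, $c[-r,r]\in\mathcal C_r$ for all large $r$. Hence $c\in\Gamma_k$ for large $k$, and $\widehat c$ is well defined.

For all large $r$ we have $\widehat c[-r,r]\in\mathcal C_r$. Since $2N\le r^{64}$ when $\log n\le r^{21}$, Lemma~\ref{lemm:cert} provides an isometry $g_r$ with
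\[
|g_r(0)|\le r^{64},\qquad \widehat c_x=c_{g_r(x)}\quad\text{for }|x|\le r.
\]
It remains to show that $g_r$ is eventually constant.

Fix two distinct isometries $g,g'$. They agree at one point at most. So there are at least $2r$ values of $x\in[-r,r]$ for which $\{g(x),g'(x)\}$ is a pair of distinct sites. Each such pair meets at most two others, so at least $r/2$ of them are disjoint. Each pair is monochromatic with probability at most $1-\kappa$. Thus
\[
\P\big(c^g=c^{g'}\text{ on }[-r,r]\big)\le(1-\kappa)^{r/2}.
\]
There are $O(r^{128})$ pairs $(g,g')$ with $|g(0)|,|g'(0)|\le(r+1)^{64}$. By the Borel--Cantelli lemma, for large $r$ no two distinct ones give the same colours on $[-r,r]$. Hence $g_r=g_{r+1}$ for all large $r$, and $\widehat c=c^g$ for the common value $g$. \hfill$\Box$

\section{Proof of consistency for the environment}\label{sect:env}

\subsection{Proof of Theorem~\ref{theo:w}}

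\emph{Existence of anchors.} Let $n$ be large and good, and let $a,b$ be given by Proposition~\ref{prop:rigid}. Let $u$ be the word $c[a,b]$ followed by the letters $0,1$.

By (ii), a path in $[-4N,4N]$ which reads $u$ in $c$ is at $b$ two steps before its end. By (iii), the only site of colour $1$ among $b-2,b,b+2$ is $b-2$, so the path ends there. The two neighbours of $b-2$ have different colours.

The word $u^0$ is read by the path $(a,\dots,b,b-1,b-2)$ followed by its reversal. Hence $W_n(u^0)\ge n^{0.7}$, by \eqref{eq:heavy} and \eqref{eq:Wlambda}. The isometry $g$ does not depend on $n$, so it maps $[-3N,3N]$ into $[-4N,4N]$ for large $n$. Therefore $(u,g^{-1}(b-2))$ is an anchor at time $n$, and infinitely many times have an anchor.

In the rest of the proof we use the coordinates of $\widehat c$. That is, we replace $(\w,c,X)$ by $(\w^g,c^g,g^{-1}(X))$. This does not change $\lambda_n$, so \eqref{eq:Wlambda} still holds. For large $n$, the visited sites now lie in $[-2N,2N]$.

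\emph{Return probabilities.} Let $(u,y)$ be any anchor at a large time $n$, where $u$ has $k$ steps. Let $i\le m/4$, so that $u^{i,s}$ has $2k+2i\le m$ steps.

Consider a path which starts from a visited site and reads $u^{i,s}$. It stays in $[-3N,3N]$, so it is at $y$ at time $k$. It is at $y+s$ at time $k+1$, because $c_{y-1}\ne c_{y+1}$. It is at $y$ again at time $k+2i$, because the reversal of its last $k$ steps reads $u$. A path from a visited site which reads $u^0$ is likewise at $y$ at time $k$.

Let $B$ be the probability under $P^y_\w$ of reading $\bar u$. By the Markov property,
\[
\lambda_n(u^0)=\lambda_n(u)\,B,\qquad
\lambda_n(u^{i,s})=\lambda_n(u)\,\pi_{i,s}\,B.
\]
So the occupation profile cancels in the ratio. From \eqref{eq:Wlambda} and $W_n(u^0)\ge n^{0.7}$,
\begin{equation}\label{eq:pi}
|\widehat\pi_{i,s}-\pi_{i,s}|\le2n^{0.56-0.7}\le n^{-0.1}.
\end{equation}

\emph{Edge weights.} Let $\delta_i$ be the maximum of $n^{-0.1}$ and of the errors $|\widehat e_{j,s}-e_{j,s}|$ for $j\le i$ and $s=\pm1$. All true weights are at least $\eps_0^2$. If $\delta_{i-1}\le\eps_0^2/2$, then
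\[
\widehat e_{1,s}\cdots\widehat e_{i-1,s}\ge(\eps_0^2/2)^i.
\]
A monomial of degree at most $i$ is $i$-Lipschitz on the unit cube for the supremum norm, and projection on $[0,1]$ does not increase the error. Hence \eqref{eq:loops} and \eqref{eq:pi} give
\[
\delta_i\le(2/\eps_0^2)^i\,(1+i4^i+i)\,\delta_{i-1}\le C^i\delta_{i-1},
\]
where $C$ depends only on $\eps_0$. By induction, $\delta_i\le C^{i^2}n^{-0.1}$ for all $i\le m/4$. This bound tends to zero uniformly in $i$, so the condition $\delta_{i-1}\le\eps_0^2/2$ holds at each step.

Since $|y|\le m/8$, every fixed edge is covered when $n$ is large. Thus $\widehat e_x=e_x$ for all $x$.

\emph{Transition probabilities.} We claim that the numbers in \eqref{eq:cf} satisfy
\[
t_{x,k}=P^x_\w\big(X_1=x+1,\text{ and $X$ returns to $x$ before hitting }x+k+1\big).
\]
This is clear for $k=0$. For $k\ge1$, the event consists of a step to $x+1$, then any number of excursions to the right of $x+1$ which avoid $x+k+1$, then a step to $x$. By induction, its probability is $\w_x(1-\w_{x+1})/(1-t_{x+1,k-1})$, as claimed.

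By recurrence, $t_{x,k}\to\w_x$ as $k\to\infty$. Hence $\widehat\w_x=\w_x$ for all $x$, in the coordinates of $\widehat c$. \hfill$\Box$

\subsection{Intermediate lemmas}\label{sect:lemmas}

We use the following fact twice. Let $(E_k)$ be events adapted to a filtration, whose conditional probabilities given the past are at least $\delta>0$. Then, almost surely,
\begin{equation}\label{eq:gaps}
\text{for all large $k$, some $E_i$ with $k\le i\le k+\sqrt k$ occurs.}
\end{equation}
Indeed, the probability of failure at $k$ is at most $(1-\delta)^{\sqrt k}$, which is summable.

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Define the potential $V$ by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. The walk is the one associated with the electrical network in which $\{x,x+1\}$ has conductance $\ee^{-V(x)}$; see \cite{DS}.

Let $h=100^k$. Let $\beta>0$ and $\alpha<0$ be the first sites, to the right and to the left of $0$, at which $V\notin(-h/10,h)$. Let $E_k$ be the event that $V(\alpha)\ge h$ and $V(\beta)\ge h$.

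The two sides of $V$ are independent centred random walks with bounded increments. At the exit points of stage $k-1$ they are above $-h/1000-O(1)$, and they have not left $(-h/10,h)$. By optional stopping, the conditional probability of $E_k$ given the sites explored at stage $k-1$ is bounded below for large $k$. So \eqref{eq:gaps} holds. Moreover $\E(\beta-\alpha)=O(h^2)$, so almost surely $\beta-\alpha\le h^3$ for large $k$.

Fix an environment in $E_k$ with $\beta-\alpha\le h^3$. Put $K=\lceil\ee^{0.9h}\rceil$ and $n=\lfloor\ee^{1.1h}\rfloor$. The total conductance at $0$ is at least $1$, and the edges $\{\alpha,\alpha+1\}$ and $\{\beta,\beta+1\}$ have conductance at most $\ee^{-h}$. So an excursion from $0$ reaches $\{\alpha,\beta+1\}$ with probability at most $2\ee^{-h}$.

For the walk reflected at $\alpha$ and $\beta+1$, the mean length of an excursion from $0$ is at most
\[
2\sum_{x=\alpha}^\beta\ee^{-V(x)}\le4h^3\ee^{h/10}.
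\]
Coupling the two walks and using Markov's inequality, we get
\[
P^0_\w\big(\xi(n,0)<K\big)\le2K\ee^{-h}+\frac{4Kh^3\ee^{h/10}}{n}=O(h^3\ee^{-h/10}).
\]
This is summable in $k$, and $K\ge n^{0.8}$. So, almost surely, $\lfloor\exp(1.1\cdot100^k)\rfloor$ is good for every large $k$ such that $E_k$ occurs.

The indices $k$ for which this time satisfies $r^{20}\le\log n\le r^{21}$ form an interval. Its endpoints and its length are all of order $\log r$. We conclude by \eqref{eq:gaps}.
\end{proof}

For Proposition~\ref{prop:rigid} we use Matzinger's lift. Colour the integers by
\[
\varphi(j)=0\ \text{ if }j\equiv0,1\pmod4,\qquad
\varphi(j)=1\ \text{ if }j\equiv2,3\pmod4.
\]
Every integer has exactly one neighbour of each colour. So a binary word is read in $\varphi$ by exactly one path from each starting point of the right colour. We call such a path a \emph{lift} of the word. The translations by multiples of $4$ and the reflection $j\mapsto1-j$ preserve $\varphi$, and the group they generate is transitive on each colour. Hence two lifts of the same word differ by an isometry.

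Let $R:\Z\to\Z$ be the lift of $c$ with $R(0)\in\{0,2\}$, so that $c_x=\varphi(R(x))$. Given $c_0$, the sequences $(R(x))_{x\ge0}$ and $(R(-x))_{x\ge0}$ are independent Markov chains, whose steps have probability at least $\kappa$.

If $\sigma=\P(c_0=1)$, their probabilities of stepping up from the residues $0,1,2,3$ are $1-\sigma,\sigma,\sigma,1-\sigma$. The product of the four odds is $1$, so the associated conductances are $4$-periodic. Consequently, their probabilities of leaving an interval at either end are within a constant factor of those of the simple walk. Their mean exit time from an interval of length $\ell$ is $O(\ell^2)$.

An interval $[a,b]$ is a \emph{crossing} if $R(x)$ lies strictly between $R(a)$ and $R(b)$ for all $a<x<b$. Its \emph{height} is $|R(b)-R(a)|$.

\begin{lemm}\label{lemm:ladder}
Almost surely, the following holds for all large $N$. Let $I=[a,b]\subset[-4N,4N]$ be a crossing of height $H\ge4(\log N)^2$, and let $\gamma$ be a path in $[-4N,4N]$ which reads $c[a,b]$. Then the range of $\gamma$ is a crossing of height $H$, its endpoints are the first and last sites of $\gamma$, and it has an edge in common with $I$.
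\end{lemm}

\begin{proof}
Both $(R(\gamma_i))_i$ and $(R(a+i))_i$ are lifts of $c[a,b]$, so they differ by an isometry. Hence $R\circ\gamma$ takes its two extreme values only at the first and last times. So $\gamma$ visits its first and last sites only once, and it stays between them. Its range $I'$ is therefore a crossing of height $H$. It remains to exclude that $I$ and $I'$ have no edge in common.

For a binary sequence $\zeta=(\zeta_0,\zeta_1,\dots)$, let $d_i$ be the distance between the positions of a lift at times $0$ and $i$. Let $\tau_j$ be the first $i$ with $d_i=j$. Say that the level $j\ge3$ is \emph{direct} if $d_{\tau_j-3}=j-3$.

Let $\zeta$ be the sequence of colours of $I$ starting from $a$. Let $\zeta'$ be the sequence of colours of $I'$ starting from $\gamma_0$, with associated quantities $d'$ and $\tau'$. We have $d'_{|\gamma_i-\gamma_0|}=d_i$. So, for $j<H$, the time $\tau_j$ is the first time at which $\gamma$ is at distance $\tau'_j$ from $\gamma_0$.

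If $j$ is direct for $\zeta$, the positions of $\gamma$ at times $\tau_j-3,\dots,\tau_j$ have four different values of $d'$. They are thus distinct, and form a monotone segment directed away from $\gamma_0$. Hence
\begin{equation}\label{eq:direct}
\text{every level $j<H$ which is direct for $\zeta$ is direct for $\zeta'$.}
\end{equation}

Now let $\zeta_1,\zeta_2,\dots$ be i.i.d. colours, and condition on the letters up to $\tau_{j-3}$. With probability at least $\kappa^3$, the next values of $d$ are $j-2,j-1,j$, and $j$ is direct. With probability at least $\kappa^5$, they are $j-2,j-1,j-2,j-1,j$, and $j$ is not direct. So, for two independent such sequences with any first letters, the implication in \eqref{eq:direct} holds at all the levels $3,6,\dots,3J$ with probability at most $(1-\kappa^8)^J$.

Take $J=\lfloor(\log N)^2\rfloor$, so that $3J<H$. Fix two deterministic intervals $I,I'$ with no edge in common, and an endpoint $\gamma_0$ of $I'$. On the event which we want to exclude, the levels up to $3J$ involve only $c_a$, $c_{\gamma_0}$ and the colours of the interior sites of $I$ and $I'$.

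The two interiors are disjoint, and contain neither $a$ nor $\gamma_0$. Condition on $c_a$ and $c_{\gamma_0}$, and continue both sequences beyond the interiors with new independent colours. The previous bound then applies. There are $O(N^4)$ choices of $(I,I',\gamma_0)$, and $N^4(1-\kappa^8)^J$ is summable in $N$. The Borel--Cantelli lemma ends the proof.
\end{proof}

\begin{lemm}\label{lemm:isolated}
Almost surely, for all large $n$, there is a crossing $I=[a,b]$ of height $H\ge(\log n)^{1/20}$ which satisfies (i) and (iii) of Proposition~\ref{prop:rigid}, and such that no other crossing of height $H$ has an edge in common with $I$.
\end{lemm}

\begin{proof}
Let $D=100^k$. Let $E_k$ be the event that there are levels $M^+\in[D,2D]$ and $M^-\in[-2D,-D]$, both congruent to $1$ modulo $4$, with the following two properties.
\begin{itemize}
\item To the right of $0$, $R$ first hits $M^+$ at a site $b$, before hitting $-D$. The values of $R-M^+$ on $[b-3,b+2]$ are $-3,-2,-1,0,-1,0$. After $b$, $R$ hits $-3D$ before $M^++1$.
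\item To the left of $0$, $R$ first hits $M^-$ at a site $a$, before hitting $D$. After $a$, going left, $R$ hits $3D$ before $M^--1$.
\end{itemize}
This event is determined by the two chains up to their exits from $(-3D,3D)$. Up to the exits of stage $k-1$, the chains stay in $[-3D/100,3D/100]$. Condition on this part of the chains.

Fix $M^+$. The right chain hits $M^+-3$ before $-D$ with probability bounded below. It then makes the five prescribed steps with probability at least $\kappa^5$. Finally, it hits $-3D$ before $M^++1$ with probability at least a constant times $1/D$.

These events are disjoint for different values of $M^+$, since $M^+$ is the maximum before $-3D$ is hit. There are at least $D/5$ admissible values. The same argument applies to the left chain, which is independent. So the conditional probability of $E_k$ is bounded below, and \eqref{eq:gaps} holds.

The two exit times have mean $O(D^2)$, so almost surely their sum is at most $D^3$ for large $k$. By \eqref{eq:gaps}, for large $n$ we can choose $k$ such that $E_k$ occurs and
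\[
2(\log n)^{1/20}\le D\le(\log n)^{1/10}.
\]
Then $I=[a,b]$ is a crossing of height $H=M^+-M^-\ge2D$. Since $R$ has unit steps, $\min(-a,b)\ge D-2$. Also $b-a\le D^3$, so (i) holds. Property (iii) follows from $c=\varphi\circ R$, from the prescribed values near $b$, and from $R(a\pm1)=M^-+1$.

Let $I'=[a',b']$ be a crossing of height $H$ with an edge in common with $I$. If $I'\subset I$, then $I'=I$, because on $I$ the extreme levels are reached only at $a$ and $b$. Otherwise, $a$ or $b$ is interior to $I'$.

Suppose that $b$ is interior. Then $R(a')>M^+$ or $R(b')>M^+$. In the first case $a'<a$, so $R$ takes on $I'$ the value $M^-$ and a value larger than $M^+$. In the second case $R$ hits $-3D<M^-$ between $b$ and $b'$. In both cases the oscillation of $R$ on $I'$ exceeds $H$, which is impossible. The case where $a$ is interior is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
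Take the crossing $I=[a,b]$ of Lemma~\ref{lemm:isolated}. Only (ii) remains to be proved. For large $n$ we have $H\ge4(\log N)^2$, so Lemma~\ref{lemm:ladder} applies. Together, the two lemmas show that a path in $[-4N,4N]$ which reads $c[a,b]$ joins the two endpoints of $I$. It has exactly $b-a$ steps, so it is monotone. It cannot run from $b$ to $a$, because $c_{a+1}=1$ and $c_{b-1}=0$.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{The environment seen with errors}\label{sect:ex1}

\begin{exam}\label{ex:JL}
The observer sees the sequence $(\chi_t)$ of Corollary~\ref{coro:JL}. This is the site model of \cite{JL}, with no restriction on $\nu$ or on $p<1$. For $p=0$ it is the model of \cite{GN}.
\end{exam}

\begin{proof}[Proof of Corollary~\ref{coro:JL}]
Put $c_x=\1\{\w_x>1/2\}$ and $Y_t=\1\{\chi_t>1/2\}$. By Assumption~\ref{as:rec}, both colours have positive probability. The sequence $Y$ follows our model with
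\[
q_0=p\,\nu\big((1/2,1)\big),\qquad q_1=q_0+1-p>q_0.
\]
Theorems~\ref{theo:c} and~\ref{theo:w} give $(\widehat\w,\widehat c)=(\w^g,c^g)$.

At any site with $\widehat c_x=1$, we have $\widehat\w_x>1/2$ if $g$ is a translation, and $\widehat\w_x<1/2$ if $g$ is a reflection. So the observer knows which case occurs. In the second case, replace $\widehat\w$ by $(1-\widehat\w_{-x})_{x\in\Z}$. The result is a translate of $\w$. By the strong law of large numbers, its empirical measure on $[-r,r]$ converges weakly to the law of $\w_0$ as $r\to\infty$.
\end{proof}

\subsection{Finite support with a hidden position}

\begin{exam}\label{ex:finite}
Let $\w_0$ have law $\sum_{i=1}^dp_i\delta_{a_i}$, as in \cite{CFLL}, and let Assumption~\ref{as:rec} hold. The observer is told only whether $\w_{X_t}>1/2$. Each answer is wrong, independently, with an unknown probability $\epsilon<1/2$.
\end{exam}

Here $q_0=\epsilon$ and $q_1=1-\epsilon$. Theorem~\ref{theo:q} recovers $\epsilon$, and the preceding proof recovers $\w$ up to translation. The set of values of the reconstructed sequence gives $d$ and the atoms $a_i$, and their frequencies give the weights $p_i$. In particular, two atoms on the same side of $1/2$ are told apart, although they produce the same signal.

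\subsection{A scenery seen along Sinai's walk}

\begin{exam}\label{ex:scenery}
Let $(\zeta_x)_{x\in\Z}$ be an i.i.d. scenery independent of $\w$, with values in a finite set $A$ of at least two elements, all of positive probability. The observer sees $\zeta_{X_t}$ with probability $1-p>0$, and otherwise an independent error with an unknown law on $A$.
\end{exam}

\begin{prop}
In Example~\ref{ex:scenery}, under Assumption~\ref{as:rec}, the observations determine almost surely the pair $(\w^g,\zeta\circ g)$ for some isometry $g$.
\end{prop}

\begin{proof}
Fix $i\in A$, and apply Theorems~\ref{theo:c} and~\ref{theo:w} to the colours $\1\{\zeta_x=i\}$ and to the indicator that the observation equals $i$. Here $q_1-q_0=1-p$. We obtain $\w^{g_i}$ and $(\1\{\zeta_{g_i(x)}=i\})_{x\in\Z}$ for some isometry $g_i$.

For independent copies $\w_0,\w_1$, neither $\w_0=\w_1$ nor $\w_0=1-\w_1$ holds almost surely, by Assumption~\ref{as:rec}. Hence, almost surely, $\w^g\ne\w$ for every isometry $g$ other than the identity. So there is exactly one way to align the environments $\w^{g_i}$, $i\in A$. After this alignment, the indicators determine $\zeta$ in the common coordinates.
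\end{proof}

\end{document}
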